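# Tidal locking of rotating black holes: Exact phases of the horizon's bulge for arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fluid body that rotates synchronously with its moon points its tidal bulge at the moon. O'Sullivan and Hughes looked for this behavior in Kerr black holes and found no simple connection between the bulge and the orbit's evolution. We show that an exact connection exists at first order in the mass ratio, for every subextremal spin and with no expansion in orbital speed. Time reversal relates each mode's amplitude on the horizon to its amplitude at infinity. For any nonresonant bound orbit, this ties the phase of the horizon's distortion to the two energy fluxes and the greybody factor, and it bounds the ratio of the fluxes from both sides. For a corotating moon, we obtain each mode of the horizon's metric in closed form and prove that it has a mirror plane. In the time-symmetric field this plane passes exactly through the moon. In the retarded field it is rotated by an angle fixed by the radiation escaping to infinity. We also extend Hartle's lag angle for a stationary moon to all orders in spin.

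## I. Introduction

### A. Tidal bulges and tidal locking

Viscosity displaces the tidal bulge of a fluid body from the line joining the body to its moon. The displacement and the tidal torque vanish together when the orbital frequency $\Omega$ equals the body's spin frequency. The torque on a Kerr black hole obeys the same rule: for a circular, equatorial orbit it is proportional to $\Omega-\Omega_{\rm H}$, where $\Omega_{\rm H}$ is the horizon's angular velocity. This paper concerns the other half of the analogy, the position of the bulge.

### B. Lead and lag for black holes

Hartle [1] computed the bulge that a stationary moon raises on a slowly rotating hole. Fang and Lovelace [2] treated a slowly orbiting moon and a nonrotating hole. They also pointed out that mapping the moon to the horizon along a light ray adds a map-dependent angle. Poisson [3] treated general quadrupolar tides to first order in spin. Slowly varying tidal fields are known for any spin [4,5].

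O'Sullivan and Hughes [6] (hereafter paper I) carried the problem into the strong field. They examined three measures of the bulge's offset and found that none vanishes in general at corotation, $\Omega=\Omega_{\rm H}$. They concluded that the bulge is not locked to the orbit. Sequels treated generic orbits [7] and embeddings at high spin [8]. The phase between the horizon's shear and the tidal field on the horizon is known exactly [7], but it does not locate the moon. Gralla and Le Tiec [9] showed that the horizon of a hole with a corotating moon is free of shear and expansion, and they found its surface gravity. Its shape was left undetermined.

### C. This analysis: An exact law for the bulge

Consider one mode of the perturbation. Let $\dot E^\infty$ and $\dot E^{\rm H}$ be its energy fluxes at infinity and into the horizon. Let $\Gamma$ be the hole's absorption probability for that mode, which is negative under superradiance, and put $\rho=\sqrt{1-\Gamma}$. We prove three results.

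**1. Flux law.** For every nonresonant bound geodesic, and every mode with $\omega\ne0$ and $\omega\ne m\Omega_{\rm H}$,

$$
\Gamma\,\frac{\dot E^\infty}{\dot E^{\rm H}}=(1-\rho)^2+4\rho\sin^2\vartheta . \tag{1.1}
$$

Here $\vartheta$ is the phase of the mode on the horizon, measured from a reference fixed by the source-free scattering problem.

**2. Bulge law.** For a circular, equatorial orbit, the bulge of the $(l,m)$ mode leads the moon by an angle $\delta$ satisfying

$$
m\delta\equiv\eta-\vartheta\pmod\pi . \tag{1.2}
$$

The angle $\eta$ depends only on the hole, the mode indices and the frequency. It plays the role of the viscous lag.

**3. Locking.** At corotation, $\eta\equiv0$ for every spin and every mode. Each mode of the horizon's intrinsic metric is then mirror symmetric, about the same plane at all latitudes, and

$$
\sin^2(m\delta)=\lim_{\Omega\to\Omega_{\rm H}}\frac{\Gamma\,\dot E^\infty}{4\,\dot E^{\rm H}} . \tag{1.3}
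$$

For the half-retarded, half-advanced field, the mirror plane contains the moon exactly.

The idea behind Eq. (1.1) is that of Watson's theorem [10], in which time reversal fixes the phase of a production amplitude in terms of scattering data. The radiative field and the $t$–$\phi$ reflection of Kerr are standard tools of radiation-reaction theory [11–13]. To our knowledge, Eqs. (1.1)–(1.3) are new. Locking also requires an identity between the angular functions and the horizon's geometry, which we prove here.

### D. Outline, units, and conventions

Section II assembles the formalism. Section III derives the flux and bulge laws, and Sec. IV proves locking and checks it against published expansions. Section V returns to the offsets of paper I and treats the stationary moon. Section VI concludes. Two appendices contain the algebra.

We set $G=c=1$ and take $0\le a<M$. In Boyer–Lindquist coordinates,

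$$
\Delta=(r-r_+)(r-r_-),\qquad \zeta=r-ia\cos\theta,\qquad \Sigma=\zeta\bar\zeta,
$$

$$
\Omega_{\rm H}=\frac{a}{2Mr_+},\qquad \kappa=\frac{r_+-r_-}{4Mr_+}.
$$

The ingoing coordinates are $v=t+r^*$ and $\psi=\phi+r^\sharp$, with $dr^*/dr=(r^2+a^2)/\Delta$ and $dr^\sharp/dr=a/\Delta$. The integration constants are those of paper I; in particular, $r^\sharp\to0$ at infinity. The corotating angle

$$
\chi=\phi-\Omega_{\rm H}t \tag{1.4}
$$

extends smoothly to the future horizon, where it labels the generators. There $\chi=\psi-\Omega_{\rm H}v-K$, with $K=\lim_{r\to r_+}(r^\sharp-\Omega_{\rm H}r^*)$.

## II. Formalism

This section collects the published results that we use and defines the bulge angle.

### A. Modes and fluxes

A bound geodesic excites the frequencies $\omega=m\Omega_\phi+k\Omega_\theta+n\Omega_r$. We assume that the orbit is nonresonant, so that distinct harmonics with the same $m$ have distinct frequencies. We fix one mode with $\omega\neq0$, suppress its indices, and write

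$$
p=\omega-m\Omega_{\rm H},\qquad P=(-1)^{l+m+k}.
$$

Equatorial reflection pairs this mode with the one having indices $(-m,-k,-n)$ [14]. In the Kinnersley tetrad, the pair contributes

$$
\begin{aligned}
\psi_0&=R_+S^+e^{i(m\phi-\omega t)}+P\bar R_+S^-e^{-i(m\phi-\omega t)},\\
\zeta^4\psi_4&=R_-S^-e^{i(m\phi-\omega t)}+P\bar R_-S^+e^{-i(m\phi-\omega t)} .
\end{aligned}\tag{2.1}
$$

The real functions $S^\pm(\theta)$ are the spheroidal harmonics of spin weight $\pm2$, with $S^-(\theta)=(-1)^{l+m}S^+(\pi-\theta)$.

Define

$$
\mathcal L_j=\partial_\theta+Q+j\cot\theta,\qquad \mathcal L_j^\dagger=\partial_\theta-Q+j\cot\theta,\qquad Q=m\csc\theta-a\omega\sin\theta .
$$

The angular equation and the angular Teukolsky–Starobinsky identities are [15,16]

$$
(\mathcal L^\dagger_{-1}\mathcal L_2+\lambda-6a\omega\cos\theta)S^+=0, \tag{2.2}
$$

$$
\mathcal L_{-1}\mathcal L_0\mathcal L_1\mathcal L_2S^+=DS^-,\qquad
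\mathcal L^\dagger_{-1}\mathcal L^\dagger_0\mathcal L^\dagger_1\mathcal L^\dagger_2S^-=DS^+ . \tag{2.3}
$$

Here $\lambda\to(l-1)(l+2)$ as $a\omega\to0$, and $D>0$ (see Appendix B). The complex constant

$$
C=D+12iM\omega P
$$

satisfies, with $y=a\omega(m-a\omega)$,

$$
|C|^2=\lambda^2(\lambda+2)^2+40\lambda^2y+48\lambda(y+2a^2\omega^2)+144y^2+144M^2\omega^2 . \tag{2.4}
$$

The factor $P$ in $C$ is essential. It is absent from the original version of paper I and was supplied in Ref. [7].

Put $\mathcal K=(r^2+a^2)\omega-am$ and $\mathcal D=\partial_r-i\mathcal K/\Delta$. Away from the source, $R_-$ solves

$$
\Delta R''-\Delta'R'+\left[\frac{\mathcal K^2+2i\Delta'\mathcal K}{\Delta}-4i\mathcal K'-\lambda\right]R=0 . \tag{2.5}
$$

The radial Teukolsky–Starobinsky identities [7,15,16] give two facts. First, if $R$ solves Eq. (2.5), so does $\overline{\Delta^2\mathcal D^4R}$. Second, in vacuum,

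$$
R_+=\frac4C\,\mathcal D^4R_- . \tag{2.6}
$$

The ingoing solution of Eq. (2.5) has the limits

$$
R^{\rm in}\to\Delta^2e^{-ipr^*}\quad(r\to r_+),\qquad
R^{\rm in}\to B^{\rm ref}r^3e^{i\omega r^*}+B^{\rm inc}r^{-1}e^{-i\omega r^*}\quad(r\to\infty).
$$

The retarded field has $R_-=Z^{\rm H}R^{\rm in}$ inside the orbit and $R_-\to Z^\infty r^3e^{i\omega r^*}$ at infinity. Its fluxes are [15]

$$
\dot E^\infty=\frac{|Z^\infty|^2}{4\pi\omega^2},\qquad \dot E^{\rm H}=\frac{\alpha|Z^{\rm H}|^2}{4\pi\omega^2},\qquad
\alpha=\frac{256(2Mr_+)^5p\,\omega^3(p^2+\kappa^2)(p^2+4\kappa^2)}{|C|^2}. \tag{2.7}
$$

It is convenient to rescale the incident amplitude as

$$
b=16\omega^4P\,\bar B^{\rm inc}/\bar C . \tag{2.8}
$$

Energy conservation for the ingoing solution [15] then reads

$$
|b|^2-|B^{\rm ref}|^2=\alpha,\qquad \rho=|B^{\rm ref}/b|,\qquad \Gamma=1-\rho^2=\alpha/|b|^2 . \tag{2.9}
$$

Mode stability on the real axis [17] gives $b\ne0$ for $p\neq0$. The case $p=0$ is covered in Sec. IV A.

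### B. The metric of the horizon

The undistorted horizon has the metric and complex dyad

$$
\gamma=\Sigma\,d\theta^2+\frac{(2Mr_+)^2\sin^2\theta}{\Sigma}\,d\chi^2,\qquad
\mathbf m=\frac{\partial_\theta+i(\csc\theta-a\Omega_{\rm H}\sin\theta)\partial_\chi}{\sqrt2\,\bar\zeta},
$$

with $r=r_+$ in $\zeta$ and $\Sigma$. On a quantity $f\propto e^{im\chi}$ of spin weight $s$, the covariant derivatives along $\bar{\mathbf m}$ and $\mathbf m$ are [6]

$$
\bar\eth f=\frac{\zeta^{s-1}}{\sqrt2}\,\mathcal L^{\rm H}_s(\zeta^{-s}f),\qquad
\eth f=\frac{\bar\zeta^{-s-1}}{\sqrt2}\,\mathcal L^{{\rm H}\dagger}_{-s}(\bar\zeta^{s}f). \tag{2.10}
$$

The superscript H means that $\omega$ is replaced by $m\Omega_{\rm H}$ in $Q$.

In coordinates carried along the generators, the tide adds a trace-free tensor $h_{AB}$ to $\gamma_{AB}$. The shear equation [1,7] gives

$$
(\partial_v^2-\kappa\partial_v)h_{\mathbf{mm}}=-\frac{\Delta^2\psi_0}{2(r^2+a^2)^2},
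$$

where the derivatives are at fixed $\chi$ and the overall sign convention is that of paper I. Evaluating Eq. (2.6) at the horizon, we find

$$
h_{\mathbf{mm}}=AS^+e^{i(m\chi-pv)}+P\bar AS^-e^{-i(m\chi-pv)}, \tag{2.11}
$$

$$
A=-128M^2r_+^2(\kappa-ip)(2\kappa-ip)\,Z^{\rm H}/C . \tag{2.12}
$$

This is also the horizon value of the metric in ingoing radiation gauge [18], whose Hertz potential is proportional to $Z^{\rm H}R^{\rm in}/C$. In that form it holds at $p=0$ as well. The change in scalar curvature is $R^{(1)}_{\rm H}=2\,{\rm Re}\,\bar\eth\bar\eth h_{\mathbf{mm}}$, which reproduces the curvature formula of paper I.

### C. The bulge angle

Take a circular, equatorial orbit $\phi=\Omega t$ and a mode with $m\ne0$. On the equator the two members of the pair contribute equally, so

$$
R^{(1)}_{\rm H}\big|_{\theta=\pi/2}=4\,{\rm Re}\left[A\Theta\,e^{i(m\chi-pv)}\right],\qquad \Theta=(\bar\eth\bar\eth S^+)(\pi/2). \tag{2.13}
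$$

The background curvature has zero gradient on the equator. Hence Eq. (2.13) is unaffected by a first-order relabeling of the generators.

The moon is at $\chi=(\Omega-\Omega_{\rm H})t$. When $A\Theta\neq0$, the curvature peaks at $\chi=(\Omega-\Omega_{\rm H})v+\delta$, where

$$
m\delta=-\arg(A\Theta). \tag{2.14}
$$

Adding a constant $r_0$ to $r^*$ changes $\delta$ by $-(\Omega-\Omega_{\rm H})r_0$. Away from corotation, the sign of $\delta$ therefore depends on a convention. At corotation it does not, because the moon and each generator keep fixed values of $\chi$.

## III. Results I: General bound orbits

### A. Time reversal

The map $\iota:(t,\phi)\mapsto(-t,-\phi)$ is an isometry of the Kerr exterior. Choose the orbit so that at $t=0$ it has $\phi=0$ and is at turning points of both $r$ and $\theta$. Its stress-energy tensor is then invariant under $\iota$. The image of the retarded perturbation is thus a second solution with the same source, namely the advanced one.

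On the Kinnersley tetrad, $\iota$ acts as $\mathbf l\mapsto-(2\Sigma/\Delta)\mathbf n$ and $\mathbf m\mapsto(\zeta/\bar\zeta)\bar{\mathbf m}$. It follows that

$$
\zeta^4\psi_4^{\rm adv}(t,\phi)=\tfrac14\Delta^2\psi_0^{\rm ret}(-t,-\phi).
$$

Reading off the coefficient of $S^-e^{i(m\phi-\omega t)}$ from Eq. (2.1) gives

$$
R_-^{\rm adv}=\tfrac14P\Delta^2\bar R_+ . \tag{3.1}
$$

Inside the orbit, Eq. (2.6) turns this into

$$
R_-^{\rm adv}=\bar Z^{\rm H}\tilde R,\qquad \tilde R=\frac{P}{\bar C}\,\overline{\Delta^2\mathcal D^4R^{\rm in}} . \tag{3.2}
$$

The retarded and advanced functions have the same source, so their difference solves Eq. (2.5) everywhere. Such a solution is determined by its values inside the orbit. Therefore

$$
R_--R_-^{\rm adv}=Z^{\rm H}R^{\rm in}-\bar Z^{\rm H}\tilde R\qquad\text{for all }r>r_+ . \tag{3.3}
$$

We now compare the coefficients of $r^3e^{i\omega r^*}$ at large $r$.

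- The retarded $R_+$ is purely outgoing, so Eq. (3.1) makes $R_-^{\rm adv}$ purely incoming. The left side of Eq. (3.3) has coefficient $Z^\infty$.
- Because of the complex conjugation, the outgoing part of $\tilde R$ comes from the incoming part of $R^{\rm in}$. On that part $\mathcal D\to-2i\omega$, so the outgoing coefficient of $\tilde R$ is the number $b$ of Eq. (2.8).

We conclude that

$$
\boxed{Z^\infty=B^{\rm ref}Z^{\rm H}-b\,\bar Z^{\rm H}} \tag{3.4}
$$

No explicit form of the source was needed, and the argument holds for $p=0$.

### B. The flux law

Equation (3.4) shows that $Z^\infty$ vanishes whenever $Z^{\rm H}$ does. For $Z^{\rm H}\neq0$, define $\vartheta$ modulo $\pi$ by

$$
\frac{B^{\rm ref}Z^{\rm H}}{b\,\bar Z^{\rm H}}=\rho\,e^{2i\vartheta}. \tag{3.5}
$$

(If $\rho=0$, the angle is undefined and drops out of the flux law.) Under $r^*\to r^*+r_0$, the amplitudes $Z^{\rm H}$, $B^{\rm ref}$ and $B^{\rm inc}$ acquire the phases $pr_0$, $-(p+\omega)r_0$ and $-(p-\omega)r_0$. Thus $\vartheta$ is independent of this convention.

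Equation (3.4) now reads $Z^\infty=b\bar Z^{\rm H}(\rho e^{2i\vartheta}-1)$, so

$$
|Z^\infty|^2=|b|^2|Z^{\rm H}|^2\left[(1-\rho)^2+4\rho\sin^2\vartheta\right]. \tag{3.6}
$$

Combining this with Eqs. (2.7) and (2.9) proves Eq. (1.1). Other initial orbital phases multiply $Z^{\rm H}$ and $Z^\infty$ by a common phase factor [13]. They leave the fluxes unchanged, and $\vartheta$ is always understood to refer to the symmetric orbit.

Two consequences follow for $p\ne0$. First, since $0\le\sin^2\vartheta\le1$,

$$
\frac{|1-\rho|}{1+\rho}\le\frac{|\dot E^{\rm H}|}{\dot E^\infty}\le\frac{1+\rho}{|1-\rho|}. \tag{3.7}
$$

These bounds depend on the orbit only through the mode's frequency. When the potential barrier is nearly transparent, $\rho\ll1$, the horizon and infinity receive nearly equal power.

Second, Eq. (3.4) and its conjugate can be solved for the horizon amplitude:

$$
Z^{\rm H}=-\left(\bar B^{\rm ref}Z^\infty+b\,\bar Z^\infty\right)/\alpha . \tag{3.8}
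$$

Through Eq. (2.12), the waveform at infinity therefore determines every such mode of the horizon's metric.

### C. The bulge law

For a circular, equatorial orbit, Eqs. (2.8) and (3.5) give

$$
2\vartheta=\arg\left[P\bar CB^{\rm ref}B^{\rm inc}(Z^{\rm H})^2\right].
$$

We use this to eliminate the phase of $Z^{\rm H}$ from Eqs. (2.12) and (2.14). The result is Eq. (1.2), with

$$
2\eta=\arg\left[PC\,B^{\rm ref}B^{\rm inc}\,(\kappa+ip)^2(2\kappa+ip)^2\,\bar\Theta^2\right]. \tag{3.9}
$$

Every factor here belongs to the source-free problem. The moon's stress-energy enters the bulge angle only through $\vartheta$, and the two fluxes determine $\vartheta$ up to sign.

## IV. Results II: Corotation

We now set $p=0$, with $a>0$ and $m\neq0$. This holds for every $m\ne0$ mode of the corotating circular orbit. That orbit has $r_{\rm o}^{3/2}=M^{1/2}r_+^2/a$ and exists for all $0<a<M$, although it is stable only for $a\lesssim0.36M$ [9].

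A single complex number controls both the radial and the angular problem:

$$
\Lambda=\lambda(\lambda+2)-12\omega^2r_+^2+4i\omega(2\lambda r_++3M). \tag{4.1}
$$

### A. The phase of the horizon amplitude

Appendix A shows that, at $p=0$,

$$
\overline{\Delta^2\mathcal D^4R^{\rm in}}=\Lambda R^{\rm in},\qquad |\Lambda|=|C| . \tag{4.2}
$$

Hence $\tilde R=(P\Lambda/\bar C)R^{\rm in}$ and $b=(P\Lambda/\bar C)B^{\rm ref}$. Since $b$ and $B^{\rm ref}$ cannot both vanish, neither does, and $\rho=1$.

Equation (2.12) makes $A$ a real multiple of $Z^{\rm H}/C$. Equation (3.5) therefore becomes

$$
e^{2i\vartheta}=\frac{P\bar C}{\Lambda}\frac{Z^{\rm H}}{\bar Z^{\rm H}}=\frac{PC}{\Lambda}\frac{A}{\bar A}. \tag{4.3}
$$

Equations (3.2) and (3.4) reduce to

$$
R_-^{\rm adv}=e^{-2i\vartheta}Z^{\rm H}R^{\rm in}\quad\text{(inside the orbit)},\qquad
Z^\infty=B^{\rm ref}Z^{\rm H}\left(1-e^{-2i\vartheta}\right). \tag{4.4}
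$$

### B. The shape of the horizon

The tensor (2.11) is not visibly mirror symmetric. Its components in a real orthonormal frame carry the latitude-dependent phase $\bar\zeta/\zeta$. We show that a relabeling of the generators removes this twist.

At $p=0$ the operators $\mathcal L^{\rm H}_j$ and $\mathcal L_j$ coincide. Define, at $r=r_+$,

$$
F^+=\zeta^4\mathcal L_1\mathcal L_2(\zeta^{-2}S^+),\qquad
F^-=\bar\zeta^4\mathcal L^\dagger_1\mathcal L^\dagger_2(\bar\zeta^{-2}S^-). \tag{4.5}
$$

By Eq. (2.10), these equal $2\zeta^4\bar\eth\bar\eth S^+$ and $2\bar\zeta^4\eth\eth S^-$. Thus $F^\pm e^{im\chi}$ are smooth scalars on the horizon. Appendix B proves that

$$
2\bar\eth\bar\eth F^+=DS^-,\qquad 2\eth\eth F^-=DS^+, \tag{4.6}
$$

and that

$$
DF^-=\bar\Lambda\bar F^++12iM\omega F^+ . \tag{4.7}
$$

Introduce real functions $V$ and $W$ by

$$
V+iW=\frac1D\left(AF^-e^{im\chi}+P\bar A\bar F^+e^{-im\chi}\right).
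$$

Equations (2.11) and (4.6) give $h_{\mathbf{mm}}=2\eth\eth(V+iW)$. Let $X$ be the real vector field with $X_{\mathbf m}=\eth(V+iW)$. It is the gradient of $V$ plus the rotated gradient of $W$, so its divergence is $\nabla^2V$. Comparing the trace and trace-free parts gives

$$
h_{AB}=2\nabla_{(A}X_{B)}-(\nabla^2V)\gamma_{AB}.
$$

The first term is a relabeling. To first order, the distorted horizon is therefore isometric to

$$
(1-\nabla^2V)\,\gamma_{AB}. \tag{4.8}
$$

A conformal representation of this kind was sought numerically in Ref. [8]. Here it is explicit:

$$
V=\frac{1}{D^2}\,{\rm Re}\left[AU(\theta)e^{im\chi}\right],\qquad U=D(F^-+PF^+). \tag{4.9}
$$

### C. Locking

Equation (4.7) gives $U=\bar\Lambda\bar F^++PCF^+$. Using $|\Lambda|=|C|$, we find

$$
\frac{PC}{\Lambda}\,\bar U=PCF^++\frac{|C|^2}{\Lambda}\bar F^+=U .
$$

With Eq. (4.3), this says that $AU=e^{2i\vartheta}\,\overline{AU}$ at every latitude. The function $V_0(\theta)=e^{-i\vartheta}AU/D^2$ is therefore real, and

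$$
\boxed{V=V_0(\theta)\cos(m\chi+\vartheta)} \tag{4.10}
$$

The Laplacian of $\gamma$ commutes with every reflection in $\chi$. The metric (4.8) is thus invariant under reflection in the plane $\chi=-\vartheta/m$.

On the equator the curvature is $(\nabla^2+R^{(0)}_{\rm H})\nabla^2V$, which has the same dependence on $\chi$ as $V$. Hence $m\delta\equiv-\vartheta$ modulo $\pi$, which is the statement $\eta\equiv0$. Equation (4.4) gives

$$
\sin^2(m\delta)=\frac{|Z^\infty|^2}{4|B^{\rm ref}Z^{\rm H}|^2}. \tag{4.11}
$$

Taking $\Omega\to\Omega_{\rm H}$ in Eq. (1.1) gives the equivalent form (1.3). A mode is exactly aligned with the moon if and only if it does not radiate.

Equation (4.4) also separates the shape into two parts. The half-retarded, half-advanced field has horizon amplitude $Z^{\rm H}e^{-i\vartheta}\cos\vartheta$, and so

$$
V^{\rm sym}=V_0(\theta)\cos\vartheta\,\cos m\chi . \tag{4.12}
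$$

This is even in $\chi$ for every $l$ and $m$. The axisymmetric modes are even as well, since an off-diagonal term in them is removed by a shift $\chi\to\chi+f(\theta)$. The entire horizon of the time-symmetric field therefore has a mirror plane through the moon.

The remainder, $-V_0\sin\vartheta\sin m\chi$, is the shape produced by the amplitude $Z^\infty/2B^{\rm ref}$. All of the horizon's asymmetry is thus linear in the emitted waveform.

### D. Slow motion: Comparison with known expansions

Equation (4.3) predicts $\arg Z^{\rm H}\equiv\frac12\arg(PC\Lambda)+\vartheta$ modulo $\pi$. Put $u=(M/r_{\rm o})^{1/2}$. At corotation, $a/M\simeq4u^3$ and $M\omega\simeq mu^3$, so

$$
\tfrac12\arg(C\Lambda)=\frac{8\lambda+6+6P}{\lambda(\lambda+2)}\,mu^3+O(u^9),\qquad\lambda=(l-1)(l+2). \tag{4.13}
$$

Paper I obtained the phases of several amplitudes by integrating over the source. They agree with Eq. (4.13) at order $u^3$:

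| $(l,m)$ | Phase of $Z^{\rm H}$ in paper I | Value at $a/M=4u^3$, and Eq. (4.13) |
|---|---|---|
| $(2,2)$ | $\frac{23}{3}u^3-a/M$ | $\frac{11}{3}u^3$ |
| $(2,1)$ | $\frac{10}{3}u^3-a/2M$ | $\frac43u^3$ |
| $(3,3)$ | $\frac{43}{10}u^3-a/2M$ | $\frac{23}{10}u^3$ |
| $(3,1)$ | $\frac{43}{30}u^3-a/6M$ | $\frac{23}{30}u^3$ |

The $(2,1)$ amplitude also carries an overall factor $-i$, as $P=-1$ requires.

The $(2,2)$ phase in paper I contains one further term, $\frac{64}{15}u^5$, which must be $\vartheta$. Equation (1.3) checks this independently. At leading order, $\Gamma=\frac{256}{225}M^6p\,\omega^5$ [19] and $\dot E^{\rm H}/\dot E^\infty=u^8p/\omega$ [20]. These give $\sin^2\vartheta=(\frac{64}{15}u^5)^2$, as required.

The dominant bulge therefore lags the corotating moon by a small radiative angle:

$$
\delta_{22}\simeq-\tfrac{32}{15}u^5 . \tag{4.14}
$$

(The arXiv version of paper I prints $32/5$ for this coefficient. Multiplying out its own amplitudes gives $32/15$.)

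## V. Lead or lag?

### A. The offset at corotation

The instantaneous map of paper I places the moon at $\psi=\Omega v+r^\sharp(r_{\rm o})-\Omega r^*(r_{\rm o})$. This amounts to following the ingoing principal null ray from the moon to the horizon. Our bulge is at $\psi=\Omega v+K+\delta$. The offset in that map is therefore

$$
\delta^{\rm IM}=\delta+(\Omega-\Omega_{\rm H})\,r^*(r_{\rm o})+\delta_{\rm ab}, \tag{5.1}
$$

where

$$
\delta_{\rm ab}=\int_{r_+}^{r_{\rm o}}\frac{\Omega_{\rm H}(r^2+a^2)-a}{\Delta}\,dr
=\Omega_{\rm H}\left[r_{\rm o}-r_++2M\ln\frac{r_{\rm o}-r_-}{r_+-r_-}\right]. \tag{5.2}
$$

At corotation, Eq. (5.1) becomes

$$
\delta^{\rm IM}\equiv\delta_{\rm ab}-\vartheta/m\pmod{\pi/m}. \tag{5.3}
$$

The angle $\delta_{\rm ab}$ measures how far the ray drifts backward in the corotating frame. It is an aberration of the kind that Fang and Lovelace identified [2], and it is a property of the ray alone. It is positive for every spin, behaves as $u$ for small spin, and tends to $\ln(7/6)$ as $a\to M$. In the weak field it exceeds the physical offset (4.14) by a factor of order $u^{-4}$. This is why locking could not be seen in that map.

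For $a=0.1M$, the corotating orbit has $r_{\rm o}\simeq11.7M$. Equations (4.14) and (5.2) give a lead $\delta^{\rm IM}\simeq18.7^\circ$, of which the radiative part is about $-0.3^\circ$. Paper I lists embedding offsets of $21.6^\circ$ and $10.8^\circ$ for this spin at $r_{\rm o}=10M$ and $20M$, and these bracket our value. It also describes a slight lag for the corotating orbit at this spin. That description agrees neither with Eq. (5.3) nor with those two values.

### B. A stationary moon at arbitrary spin

The opposite regime is Hartle's: a distant, stationary moon at $\phi=0$ in the equatorial plane. The nonaxisymmetric part of its quadrupolar tide has $l=|m|=2$. For $m=2$ we have $\omega=0$, $p=-2\Omega_{\rm H}$ and $C=24$.

The regular static solution [4,6] contributes a multiple of $\Delta^2S^-e^{2i\psi}$ to $\zeta^4\psi_4$. Matching to the moon's Newtonian tide at large $r$ makes the coefficient real and independent of spin. Equations (2.12) and (2.13) then make the equatorial curvature a positive multiple of

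$$
{\rm Re}\left[(\kappa+2i\Omega_{\rm H})(\kappa+i\Omega_{\rm H})\,\Theta\,e^{2i\psi}\right].
$$

Put $x=\cos\theta$, $\epsilon=a/r_+$ and $\sigma=2a\Omega_{\rm H}=2\epsilon^2/(1+\epsilon^2)$. Here $S^+\propto(1-x)^2$. Equation (B1), with $c$ replaced by $\sigma$, gives

$$
\Theta\propto\frac{d^2}{dx^2}\left[\frac{(1-x)^4e^{\sigma x}}{(1-i\epsilon x)^2}\right]_{x=0}=(n_+-2i\epsilon)(n_--2i\epsilon),
$$

where $n_\pm=4-\sigma\pm\sqrt{4+2\epsilon^2}$. Since $\Omega_{\rm H}/\kappa=2\epsilon/(1-\epsilon^2)$, the bulge is at

$$
2\psi_{\rm bulge}=\arctan\frac{2\epsilon}{n_-}+\arctan\frac{2\epsilon}{n_+}-\arctan\frac{4\epsilon}{1-\epsilon^2}-\arctan\frac{2\epsilon}{1-\epsilon^2}. \tag{5.4}
$$

In this limit $\psi_{\rm bulge}$ is the offset $\delta^{\rm IM}$.

For $0<\epsilon<1$ we have $n_->3-\sqrt6>\frac12$ and $n_+>1$. The first arctangent is therefore smaller than the third, and the second is smaller than the fourth. In this map, the bulge lags a stationary moon for every spin $0<a<M$.

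For small spin, Eq. (5.4) reduces to $\psi_{\rm bulge}=-7a/6M$, the linear result of paper I. As $a\to M$ it tends to $-\frac12\arctan12\simeq-42.6^\circ$.

## VI. Conclusions

The phase of a Kerr black hole's tidal bulge has two contributions. One belongs to the hole and vanishes at corotation, as the viscous lag of a fluid does. The other is fixed, up to sign, by the gravitational-wave fluxes. In this precise sense, black holes lock tidally at every subextremal spin. The same symmetry bounds the horizon flux of each mode of any nonresonant bound orbit. Away from the superradiant threshold, it also reconstructs that mode of the horizon from the waveform.

The results have three limitations. They are first order in the mass ratio. The phase laws hold modulo $\pi$, so they do not by themselves distinguish a bulge from a trough. Finally, we have identified the radiative offset as a lag only for the dominant mode in slow motion. In the strong field, Eq. (4.4) determines its sign from $Z^\infty$ and $Z^{\rm H}$, but we have not shown that the sign is always the same.

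## Appendix A: The radial identity

At $p=0$ we have $\mathcal K(r_+)=0$, so $\mathcal K/\Delta$ is regular at the horizon. Write

$$
R^{\rm in}=G\exp\left(i\int_{r_+}^r\frac{\mathcal K}{\Delta}\,dr\right).
$$

Then $\mathcal D$ acts as $d/dr$ on $G$, and Eq. (2.5) becomes

$$
\Delta G''+(2i\mathcal K-\Delta')G'-(\lambda+3i\mathcal K')G=0 .
$$

Let $d=r_+-r_-$. At $r_+$ we have $G=G'=0$ and $G''=2d^2$. Differentiating the equation twice and three times, and evaluating at $r_+$, gives

$$
d\,G'''=(\lambda+2-2i\omega r_+)G'',\qquad 2d\,G''''=(\lambda-6i\omega r_+)G'''+6i\omega G'' .
$$

Hence

$$
G''''(r_+)=(\lambda-6i\omega r_+)(\lambda+2-2i\omega r_+)+12i\omega(r_+-M)=\bar\Lambda .
$$

Thus $\overline{\Delta^2\mathcal D^4R^{\rm in}}$ is a solution of Eq. (2.5) that behaves as $\Lambda\Delta^2$ at the horizon. The exponents there are $0$ and $2$, so this solution is $\Lambda R^{\rm in}$.

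For the modulus, note that $p=0$ implies $y=\omega^2r_+^2$ and $2M\omega^2r_+=y+a^2\omega^2$. Then

$$
|\Lambda|^2=[\lambda(\lambda+2)-12y]^2+64\lambda^2y+96\lambda(y+a^2\omega^2)+144M^2\omega^2,
$$

which equals the right side of Eq. (2.4).

## Appendix B: The angular identities

We differentiate the Teukolsky–Starobinsky relations and reduce them with the angular equation, a technique used extensively by Chandrasekhar [16]. Put

$$
x=\cos\theta,\quad Y=1-x^2,\quad c=a\omega,\quad N=m-cY,\quad w=\tan^m(\theta/2)\,e^{cx}.
$$

Primes now denote $d/dx$, and $w'/w=-N/Y$. For any function $f$,

$$
\mathcal L_1\mathcal L_2f=w^{-1}(wYf)'',\qquad \mathcal L_{-1}\mathcal L_0f=w^{-1}Y(wf)'' . \tag{B1}
$$

The daggered operators obey the same formulas with $w\to1/w$.

Define $g=wYS^+$ and $\tilde g=YS^-/w$. The first identity in Eq. (2.3) becomes

$$
Dw^2\tilde g=Y^2g''''. \tag{B2}
$$

Regularity of $S^+$ gives $g$ zeros at $x=\pm1$ of total order $2+\frac12(|m+2|+|m-2|)\ge4$. So $g$ is not a cubic polynomial, and $D\ne0$. Since $D>0$ at $c=0$, it is positive for all real $c$.

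**Proof of Eq. (4.6).** On the horizon $\zeta$ is linear in $x$, which gives

$$
[\zeta^4(\zeta^{-2}g)'']''=\zeta^2g''''.
$$

By Eqs. (B1) and (B2), this is the statement $\mathcal L_{-1}\mathcal L_0F^+=\zeta^2DS^-$. At $p=0$, Eq. (2.10) gives $2\bar\eth\bar\eth=\zeta^{-2}\mathcal L_{-1}\mathcal L_0$ on scalars, and the first relation follows. The second is obtained by exchanging $\zeta\leftrightarrow\bar\zeta$, $w\leftrightarrow1/w$ and $S^+\leftrightarrow S^-$.

**Proof of Eq. (4.7).** Equation (2.2) and its first three derivatives read

$$
\begin{aligned}
&Yg''+2(N+x)g'+(\lambda-6cx)g=0,\\
&Yg'''+2Ng''+(\lambda+2-2cx)g'-6cg=0,\\
&Yg''''+2(N-x)g'''+(\lambda+2+2cx)g''-8cg'=0,\\
&Yg'''''+2(N-2x)g''''+(\lambda+6cx)g'''-6cg''=0 .
\end{aligned}\tag{B3}
$$

Differentiating Eq. (B2) and using the last line gives

$$
Dw^2\tilde g'=Y[6cg''-(\lambda+6cx)g'''].
$$

Differentiate once more, and use Eq. (B3) to remove the higher derivatives from all three relations. With $L=\lambda(\lambda+2)$, the results are

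$$
\begin{aligned}
Dw^2\tilde g&=4N(N-x)g''+[4N(\lambda+2)+8c]g'+[L-4c\lambda x-12cN-12c^2x^2]g,\\
Dw^2\tilde g'&=2N(\lambda+6cx)g''+[L+4c\lambda x-12cN-12c^2x^2]g'-12c\lambda g,\\
Dw^2\tilde g''&=[L+12c(m-c)+8c\lambda x+24c^2x^2]g''-8c(\lambda+6cx)g' .
\end{aligned}\tag{B4}
$$

Now impose $p=0$. Let $\nu=r_+/a$ and $z=x+i\nu$, so that $\zeta=-iaz$. Corotation gives

$$
m=c(1+\nu^2),\qquad N=cz\bar z,\qquad c\nu=\omega r_+,\qquad m/\nu=2M\omega .
$$

By Eq. (B1), $F^+=-a^2T/w$ and $F^-=-a^2w\tilde T$, where

$$
T=z^2g''-4zg'+6g,\qquad \tilde T=\bar z^2\tilde g''-4\bar z\tilde g'+6\tilde g .
$$

Put $\Lambda_0=L-12c^2\nu^2-8ic\nu\lambda$. Inserting Eq. (B4) and collecting the coefficients of $g''$, $g'$ and $g$, we obtain

$$
Dw^2\tilde T-\Lambda_0\bar T=-24xNg''+48(cxN+N+c)g'+24cx(\lambda-6cx)g .
$$

Use the first line of Eq. (B3) to eliminate the last term. Since $N+cY=m$, the right side becomes $-24m(xg''-2g')$.

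Finally, $T-\bar T=4i\nu(xg''-2g')$, so

$$
Dw^2\tilde T=\Lambda_0\bar T+12iM\omega\,(T-\bar T).
$$

Because $\Lambda_0-12iM\omega=\bar\Lambda$, multiplying by $-a^2/w$ gives Eq. (4.7).
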